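\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\overline\nabla}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Non-existence of stable minimal hypersurfaces]
{Non-existence of stable minimal hypersurfaces in manifolds of
non-negative Ricci curvature: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Jost and Xin found the sharp lower bound on the non-radial Ricci
curvature that excludes stable minimal hypersurfaces of Euclidean volume
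growth from a manifold with non-negative Ricci curvature, Euclidean volume
growth and quadratic curvature decay. We prove their theorem by inserting one
power weight into the first and second variation formulas. No tangent cones
or Green functions are needed. An explicit calibration gives the sharpness.
\end{abstract}

\maketitle

\section{Introduction}

Entire minimal graphs in $\R^{n+1}$ are hyperplanes for $n\le7$, and need not
be for larger $n$. This answer to Bernstein's problem was completed by Simons
\cite{Si} and Bombieri--De Giorgi--Giusti \cite{BDG}. Since such graphs
minimize area, one is led to ask which curved spaces contain a complete
area-minimizing, or at least stable, hypersurface.

Positive curvature is an obstruction. Fischer-Colbrie and Schoen \cite{FS}
showed this in dimension three. In higher dimensions, Anderson \cite{An1}
excluded area-minimizing hypersurfaces from simply connected manifolds of
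non-negative sectional curvature and small diameter growth, and Ding \cite{D}
extended this to non-negative Ricci curvature. Morgan \cite{Mo} determined the
cones over round spheres in which the hyperplanes through the vertex minimize
area.

Ding, Jost and Xin \cite{DJX} proved that Morgan's threshold governs a large
class of manifolds. Let $(N^{n+1},g)$, $n\ge2$, be complete, let $r$ be the
distance from a point $p$, and let $B_t=B_t(p)$. Their conditions are

\smallskip
\noindent C1) $\Ric\ge0$;\\
\noindent C2) $V_N=\lim_{t\to\infty}t^{-n-1}\Vol(B_t)>0$;\\
\noindent C3) $|\mathrm{Rm}|\le c\,r^{-2}$ outside a compact set.
\smallskip

\noindent Suppose also that, almost everywhere outside a compact set,
\begin{equation}\label{nonrad}
\Ric(\xi,\xi)\ge\kappa' r^{-2}|\xi|^2\qquad\text{for all }\xi\perp\bn r.
\end{equation}
Their main theorem \cite[Theorem 5.5]{DJX} states that if
$\kappa'>(n-2)^2/4$, then no complete stable minimal hypersurface $M$ in $N$
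has at most Euclidean volume growth. Their proof, the only one we know of,
blows down both $N$ and $M$. It uses the cone theorem of Cheeger--Colding
\cite{ChC}, the Green function asymptotics of Colding--Minicozzi \cite{CM} and
the currents of Ambrosio--Kirchheim \cite{AK} to show that $M$ subconverges to
a cone. It then estimates the set where $M$ is not almost radial and passes to
the limit in the stability inequality.

We prove the same statement, Theorem \ref{main} below, without these results
and without forming a limit of $N$ or of $M$. In Section 4 we solve Poisson's
equation on small balls to obtain a smooth function $\rho\sim r$ with
$\Hess(\rho^2/2)-g\to0$ at infinity. In Section 5 we compare the two integrals
\[
I=\int_{M\cap\{\rho>R\}}\rho^{-s},\qquad
J=\int_{M\cap\{\rho>R\}}\rho^{-s}|\nabla\rho|^2
\]
for $s$ slightly larger than $n$. The volume growth makes them finite, the
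first variation formula makes $J/I$ close to $1$, and stability then gives
$\kappa'\le(n-2)^2/4$. The same computation applies to singular
area-minimizing hypersurfaces, see Corollary \ref{cor}. Section 3, which the
non-existence proof does not use, recovers the existence theorem of \cite{DJX}
and with it the optimality of the constant.

The ingredients have the following origins. The existence of a function like
$\rho$ is known from \cite{CM}, where it is a power of the Green function. We
include a short construction so that nothing rests on that result. It is a
local form of the Bochner argument of \cite{ChC}, written with Weinberger's
function \cite{W}; the passage from integral to pointwise Hessian bounds by
Schauder estimates is also used in \cite{DJX2}. Our first variation inequality
is a weighted form of the classical monotonicity formula \cite{S}. Powers of
the radius near the Hardy exponent $(2-n)/2$ serve as test functions already
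in \cite{Si} and \cite{DJX}. The simplification comes from using the same
integrable weight in both variation formulas, on $M$ itself.

\section{Preliminaries}

We write $\bn$, $\Delta_N$ and $\Hess$ for the gradient, Laplacian and Hessian
of $N$, and $\nabla$, $\Delta_M$ for the gradient and Laplacian of a
hypersurface $M$. Hypersurfaces are immersed, have no boundary and, as in the
second variation formula of \cite{DJX}, are two-sided, with unit normal $\nu$.
We say that $M$ has \emph{at most Euclidean volume growth} if
$\Vol(M\cap B_t)=O(t^n)$ as $t\to\infty$, counting multiplicity.

Let $M$ be minimal. For a smooth function $w$ on $N$, $\Delta_Mw$ is the trace
of $\Hess w$ over $TM$, and the first variation formula for the field
$\psi\bn w$ reads
\begin{equation}\label{first}
\int_M\big(\psi\,\Delta_Mw+\langle\nabla\psi,\nabla w\rangle\big)=0.
\end{equation}
If $M$ is stable, then after discarding the second fundamental form we have
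\begin{equation}\label{second}
\int_M\Ric(\nu,\nu)\,\phi^2\le\int_M|\nabla\phi|^2.
\end{equation}
Here $\psi$ and $\phi$ are Lipschitz with compact support.

Besides the Laplacian and volume comparison theorems and linear elliptic
theory, the proof of Theorem \ref{main} uses two classical facts.

\smallskip
\noindent\emph{Tubes} \cite{HK}. If $\Ric\ge0$ and $M$ is a compact minimal
hypersurface, then the $t$-neighborhood of $M$ has volume at most
$2t\Vol(M)$.

\smallskip
\noindent\emph{Harmonic coordinates} (\cite[\S4]{CGT} and \cite{JK}). Suppose
that $|\mathrm{Rm}|\le K$ on $B_{1/2}(x)$ and that all balls of radius $t\le1$
have volume at least $V_0t^{n+1}$, where $V_0>0$. Then there are harmonic
coordinates $y$ centered at $x$, defined near the closure of a coordinate ball
$D=\{|y|<4\delta\}\subset B_{1/2}(x)$, in which
\begin{equation}\label{chart}
\tfrac12(\delta_{ij})\le(g_{ij})\le2(\delta_{ij}),\qquad
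\|g_{ij}\|_{C^{1,1/2}(D)}\le C.
\end{equation}
The constants $\delta\in(0,\frac1{10})$ and $C$ depend only on $n,K,V_0$. In
these coordinates $\Delta_N=g^{ij}\partial_i\partial_j$.

\section{Construction of area-minimizing hyperplanes}

The next theorem is \cite[Theorem 3.4]{DJX} in polar coordinates. It is proved
there with barriers and limits of minimal graphs. We use a calibration of the
type that Lawlor \cite{L} and Morgan \cite{Mo} used on exact cones; see also
Vianello \cite{V}.

\begin{theorem}\label{exist}
Let $dr^2+\lambda(r)^2g_{S^n}$ be a smooth complete metric on $\R^{n+1}$ with
$\lambda'\ge\kappa\ge\frac2n\sqrt{n-1}$. Then every hyperplane through the
origin is area-minimizing.
\end{theorem}

\begin{proof}
Write $g_{S^n}=d\beta^2+\cos^2\!\beta\,g_{S^{n-1}}$, so that the hyperplane is
$\{\beta=0\}$, and let $\omega$ be the volume form of $S^{n-1}$. Put
\[
U(r)=\int_0^r\lambda^{n-1}\le\frac{\lambda^n}{n\kappa},\qquad
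\alpha=U(r)\cos^{2n-2}\!\beta\;\omega .
\]
On the hyperplane, $d\alpha$ is the volume form. Since $|d\beta|=1/\lambda$
and $|\omega|=(\lambda\cos\beta)^{1-n}$, Bernoulli's inequality gives
\[
|d\alpha|^2=\cos^{2n-2}\!\beta\,
\Big(1+\frac{4(n-1)^2U^2}{\lambda^{2n}}\tan^2\beta\Big)
\le\frac{1+(n-1)\tan^2\beta}{(1+\tan^2\beta)^{n-1}}\le1 .
\]
In Cartesian coordinates $(y,z)\in\R^n\times\R$ we have
$\alpha=Ur^{2-2n}|y|^{n-2}\,\iota_y(dy_1\wedge\dots\wedge dy_n)$. Thus
$\alpha$ is $C^1$ away from the origin and $O(r)$ near it, so Stokes' theorem
applies after cutting off near the origin. If $\Omega$ is a ball in the
hyperplane and $W$ is a compactly supported integral current with the same
boundary, then $\Vol(\Omega)=\int_\Omega d\alpha=\int_Wd\alpha$, which is at
most the mass of $W$.
\end{proof}

\section{A radial function on manifolds with non-negative Ricci curvature}

In this section $N$ satisfies C1), C2) and C3), and $m=n+1$. All
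$o(\cdot)$ terms are uniform as the point tends to infinity in $N$.

\begin{proposition}\label{hess}
There is a smooth function $u$ on $N$ with $|\Hess u-g|=o(1)$.
\end{proposition}

\begin{proof}
Let $f=r^2/2$ and $V(t)=\Vol(B_t)$. By Laplacian comparison, the distribution
$\sigma=m-\Delta_Nf$ is a non-negative measure. By C2),
\[
\int(t-r)_+\,d\sigma=\int_{B_t}\big(m(t-r)-r\big)
=(m+1)\int_0^tV-tV(t)=o(t^{m+1}).
\]
Hence $\sigma(B_t)=o(t^m)$.

We first work near a point $x$ far from $p$. Rescale the metric so that
$r(x)=1$, and let $f$ and $\sigma$ refer to the new metric. By C3) and the
Bishop--Gromov bound $\Vol(B_t(z))\ge V_Nt^m$, there is a chart
$D\subset B_{1/2}(x)$ as in \eqref{chart}, with constants independent of $x$.
Since $\sigma$ scales like volume, $\sigma(D)=o(1)$. Solve
\[
\Delta_Nv=m\ \text{ in }D,\qquad v=f\ \text{ on }\partial D.
\]
On $D$ we have $0\le f\le2$ and $\Delta_N|y|^2\ge m$, so $|v|\le2$ by the
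maximum principle. By the interior Schauder estimate, $v$ is bounded in
$C^{2,1/2}(D')$, where $D'=\{|y|\le3\delta\}$. Testing the equation
$\Delta_N(v-f)=\sigma$ with $f-v\in H^1_0(D)\cap L^\infty$ gives
\[
\int_D|\bn(v-f)|^2\le4\sigma(D)=o(1).
\]
So $\|v-f\|_{H^1(D)}=o(1)$ by Poincar\'e's inequality. As
$\frac12|\bn f|^2=f$ almost everywhere, the function $P=\frac12|\bn v|^2-v$
satisfies $\|P\|_{L^1(D)}=o(1)$. By Bochner's formula and C1),
\[
\Delta_NP=|\Hess v|^2-m+\Ric(\bn v,\bn v)\ge|\Hess v-g|^2.
\]
Take a fixed function $\eta(y)\ge0$ in $C_c^\infty(D)$ that equals $1$ on
$D'$. Then
\[
\int_{D'}|\Hess v-g|^2\le\int_DP\,\Delta_N\eta=o(1).
\]
Thus $v-f$ and $\Hess v-g$ tend to zero in $L^2(D')$. Both are bounded in
$C^{1/2}(D')$, so they tend to zero uniformly on $D'\supset B_{2\delta}(x)$.
Scaling back, we obtain a smooth function $v_x$ with
\begin{equation}\label{local}
|v_x-f|=o(r^2),\qquad|\Hess v_x-g|=o(1)\qquad
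\text{on }B_{2\delta r(x)}(x).
\end{equation}

It remains to patch these functions. By volume doubling, we can cover the
complement of a compact set by balls $B_{\delta r(x_j)/4}(x_j)$ such that the
balls $B_{\delta r(x_j)}(x_j)$ have bounded overlap. Bump functions in the
charts give a partition of unity $\psi_j$, subordinate to the larger balls,
with $r|\bn\psi_j|+r^2|\Hess\psi_j|\le C$. Let $u$ be a smooth function equal
to $\sum_j\psi_jv_{x_j}$ outside a compact set.

If $z$ lies in the supports of $\psi_j$ and $\psi_k$, then by \eqref{local}
the difference $v_{x_j}-v_{x_k}$ is $o(r^2)$ on $B_{\delta r(z)/2}(z)$ and its
Hessian is $o(1)$ there. By Taylor's formula along geodesics, its gradient at
$z$ is $o(r)$. Near $z$ we have
\[
u=v_{x_k}+\sum_j\psi_j\,(v_{x_j}-v_{x_k}).
\]
The Hessian of the first term is $g+o(1)$, and that of the sum is $o(1)$.
\end{proof}

Along a unit speed minimizing geodesic $\gamma$ from $p$, the field
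$\bn u-t\dot\gamma$ has covariant derivative $(\Hess u-g)(\dot\gamma)$.
Integrating twice gives $\bn u=r\dot\gamma+o(r)$ and $u=r^2/2+o(r^2)$. After
adding a constant we may assume $u>0$. Then $\rho=\sqrt{2u}$ is smooth, and
\begin{equation}\label{rho}
\rho=(1+o(1))\,r,\qquad\bn\rho=\dot\gamma+o(1).
\end{equation}
In particular $|\bn\rho|\to1$, and $\bn\rho=\bn r+o(1)$ off the cut locus.

\begin{lemma}\label{ric}
Suppose that \eqref{nonrad} holds and $0<a<\kappa'$. There is a constant
$\Lambda>0$ such that, outside a compact set, every unit vector $\nu$
satisfies
\begin{equation}\label{ricnu}
\rho^2\Ric(\nu,\nu)\ge a-\Lambda\big(1-|\nabla\rho|^2\big),
\end{equation}
where $\nabla\rho$ denotes the projection of $\bn\rho$ to $\nu^\perp$.
\end{lemma}

\begin{proof}
At a distant point off the cut locus where \eqref{nonrad} holds, write
$\nu=\xi+\tau\bn r$ with $\xi\perp\bn r$. By C1), C3) and Young's inequality,
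\[
r^2\Ric(\nu,\nu)\ge\kappa'(1-\tau^2)-C|\tau|
\ge\frac{a+\kappa'}2-\Lambda\tau^2,
\]
with $\Lambda$ depending only on $n,c,a,\kappa'$. By \eqref{rho} and C3), the
left side is $\rho^2\Ric(\nu,\nu)+o(1)$, and
$\tau^2=1-|\nabla\rho|^2+o(1)$. So \eqref{ricnu} holds almost everywhere
outside a compact set. Both of its sides are continuous, so it holds
everywhere there.
\end{proof}

\section{Non-existence of stable minimal hypersurfaces}

We first record the standard fact that the hypersurfaces in question are
proper and reach infinity; compare \cite[Theorem 5.1]{DJX}.

\begin{lemma}\label{proper}
Let $N$ satisfy {\rm C1)} and {\rm C2)}, and let $M$ be a complete minimal
hypersurface with $\Vol(M\cap B_t)<\infty$ for all $t$. Then $M$ is properly
immersed and unbounded.
\end{lemma}

\begin{proof}
Let $K\subset N$ be compact. There is $t_0\in(0,1)$ such that the distance $d$
from any point of $K$ satisfies $\Hess(d^2/2)\ge(1-d)g$ on $\{d\le t_0\}$. Let
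$A(t)$ be the volume of the intrinsic $t$-ball about a point of $M$ lying over
$K$. The divergence theorem gives $n(1-t)A\le tA'$ for almost all $t\le t_0$.
Hence $e^{nt}t^{-n}A(t)$ is non-decreasing, and $A(t_0)\ge c(n)t_0^n>0$. If
the preimage of $K$ were not compact, completeness would give infinitely many
disjoint such balls over a bounded subset of $N$, contrary to the hypothesis.
So $M$ is proper. If it were bounded it would be compact, and the tube
estimate would contradict C2).
\end{proof}

We can now prove the theorem of Ding, Jost and Xin.

\begin{theorem}\label{main}
Let $N^{n+1}$ be a complete Riemannian manifold satisfying {\rm C1)},
{\rm C2)}, {\rm C3)} and \eqref{nonrad} with $\kappa'>(n-2)^2/4$. Then $N$
contains no complete stable minimal hypersurface with at most Euclidean volume
growth.
\end{theorem}

\begin{proof}
Suppose that $M$ is such a hypersurface. Fix $a$ with $(n-2)^2/4<a<\kappa'$
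and take $\Lambda$ from Lemma \ref{ric}. Let $\ep\in(0,1)$ and $s=n+\ep$. By
Section 4, we can choose $R$ so large that on $M_R=M\cap\{\rho>R\}$ we have
\eqref{ricnu} and
\[
\Delta_Mu\ge n-\ep,\qquad|\nabla\rho|^2\le1+\ep.
\]
Set
\[
I=\int_{M_R}\rho^{-s},\qquad J=\int_{M_R}\rho^{-s}|\nabla\rho|^2.
\]
Then $I>0$ because $M$ is unbounded. Since $s>n$, the volume growth gives
$I<\infty$ on summing over dyadic annuli.

The two test functions below do not have compact support. To use them,
multiply by $\zeta(\rho/T)$, where $\zeta$ is a fixed smooth function equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The products have compact support
because $M$ is proper. The resulting errors in \eqref{first} and
\eqref{second} are at most $C\int_{M_T}\rho^{-s}$, which tends to $0$ as
$T\to\infty$.

In \eqref{first} take $w=u$ and $\psi=\chi(\rho)\rho^{-s}$, where $\chi$ is
smooth, non-decreasing, equal to $0$ on $(-\infty,R]$ and equal to $1$ on
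$[R+1,\infty)$. Since $\nabla u=\rho\nabla\rho$,
\[
\int_M\chi(\rho)\,\rho^{-s}\big(s|\nabla\rho|^2-\Delta_Mu\big)
=\int_M\chi'(\rho)\,\rho^{1-s}|\nabla\rho|^2\ge0.
\]
Letting $\chi$ increase to the indicator function of $(R,\infty)$ gives
$sJ\ge(n-\ep)I$. Therefore
\begin{equation}\label{ratio}
\frac{n-\ep}{n+\ep}\le\frac JI\le1+\ep.
\end{equation}

In \eqref{second} take $\phi=\max\{\rho,R\}^{1-s/2}$. On $M\setminus M_R$ we
have $\Ric(\nu,\nu)\ge0$, and $\nabla\phi=0$ almost everywhere. Hence, by
\eqref{ricnu},
\[
aI-\Lambda(I-J)\le\int_{M_R}\rho^{2-s}\Ric(\nu,\nu)\le\frac{(s-2)^2}4\,J.
\]
Dividing by $I$ and using \eqref{ratio}, we obtain
\[
a-\frac{2\ep\Lambda}{n+\ep}\le(1+\ep)\frac{(n-2+\ep)^2}4 .
\]
Neither $a$ nor $\Lambda$ depends on $\ep$. Letting $\ep\to0$ gives
$a\le(n-2)^2/4$, a contradiction.
\end{proof}

The argument also gives \cite[Corollary 5.6]{DJX}. Here a complete
area-minimizing hypersurface may be singular: it is a non-zero, co-oriented,
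mass-minimizing locally integral $n$-current without boundary.

\begin{corollary}\label{cor}
A manifold $N$ as in Theorem \ref{main} contains no complete area-minimizing
hypersurface.
\end{corollary}

\begin{proof}
By C1) and C2), $\pi_1(N)$ is finite \cite{An2}, so $H^1(N;\mathbb Z)=0$. Such
a current is therefore a boundary, and it decomposes into boundaries of
perimeter-minimizing sets \cite[\S\S27, 37]{S}. Let $M=\partial E\neq\emptyset$
be one of them. Comparing $E$ with $E\setminus B_t$ gives
$\Vol(M\cap B_t)\le\Vol(\partial B_t)\le Ct^n$ for almost all $t$. By C2) and
the splitting theorem \cite{CG}, $N$ has one end. So if $M$ were bounded, then
$E$ or its complement would be bounded and could be removed, contradicting
minimality.

Since $M$ is stationary, \eqref{first} holds for $\psi\in C_c^\infty(N)$. The
singular set has vanishing $(n-2)$-dimensional measure \cite[\S37]{S} and the
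area ratios are locally bounded, so the singular set has zero capacity. Thus
\eqref{second} holds for all compactly supported Lipschitz functions on $N$.
The proof of Theorem \ref{main} used only these two formulas, the volume
growth and the unboundedness of $M$, so it applies unchanged.
\end{proof}

\begin{remark}
The constant $(n-2)^2/4$ cannot be lowered. For $n=2$ take $N=\R^3$. For
$n\ge3$ let $\kappa=\frac2n\sqrt{n-1}<1$ and take
$\lambda(r)=\kappa r+(1-\kappa)\arctan r$ in Theorem \ref{exist}. The radial
and tangential sectional curvatures, $-\lambda''/\lambda$ and
$(1-\lambda'^2)/\lambda^2$, are positive and $O(r^{-2})$. As
$\lambda\ge\kappa r$, conditions C1), C2) and C3) hold. For unit vectors
$\xi\perp\bn r$,
\[
r^2\Ric(\xi,\xi)
=r^2\Big((n-1)\frac{1-\lambda'^2}{\lambda^2}-\frac{\lambda''}{\lambda}\Big)
\longrightarrow(n-1)\Big(\frac1{\kappa^2}-1\Big)=\frac{(n-2)^2}4 .
\]
So \eqref{nonrad} holds for every $\kappa'<(n-2)^2/4$, while the hyperplanes
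through the origin minimize area.
\end{remark}

\end{document}
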